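\documentclass[10pt, conference, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{rem}{Remark}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}

\newenvironment{example}[1][Example]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\begin{document}

\title{The Subpacketization of Repair Optimal Erasure Codes through Filtrations and Conference Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A maximum-distance separable (MDS) storage code can rebuild a lost node with minimum communication only if each node is split into many symbols. Their number $N$ is the {\it subpacketization}. For $k$ data nodes and $2$ parities, the Hadamard design code of Papailiopoulos, Dimakis, and Cadambe has $N=2^{k+1}$. For $m$ parities, the best later codes have $N\approx m^{k/(m+1)}$, while the best lower bound, due to Alrabiah and Guruswami, is $e^{\Omega(k/m)}$.
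In this work, we prove that every linear repair optimal code has $N\ge m^{(k-1)/(2m)}$. This improves the known bound for every $m\ge2$ and shows that the least possible $\log N$ has order $\frac{k}{m}\log m$ for all $k\ge m$.
We also give two explicit $2$-parity codes that repair every node optimally. The first is built from a conference matrix and has $N=2^{\lceil k/2\rceil-1}$. It includes a ternary $(8,6)$ code with $N=4$, which is the minimum possible, and a binary $(10,8)$ code with $N=8$. Both halve the best known subpacketization. The second reaches $N=2^{\lceil (k+2)/3\rceil}$, the best known value for long codes, over a field about three times smaller than before.
\end{abstract}

\section{Introduction}
An $(n,k)$ MDS storage code spreads a file of $kN$ symbols over $n=k+m$ nodes, with $N$ symbols on each, so that any $k$ nodes determine the file. When a node is lost, its replacement must download at least $(n-1)\frac{N}{m}$ symbols from the survivors \cite{Dimakis}. Codes that meet this bound for every node are called {\it repair optimal}, or minimum storage regenerating (MSR). The subpacketization $N$ fixes the smallest file that can be encoded and the number of fragments handled in each repair, so we would like it to be small.

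Papailiopoulos {\it et al.} \cite{PDC} gave the first explicit high-rate repair optimal code. Their main theorem provides a $(k+2,k)$ code with $N=2^{k+1}$ over a field of order $q\ge 2k+3$. Much smaller values have since been reached. For the repair of systematic nodes only, Wang {\it et al.} \cite{WTB} obtained $N=m^{\lceil k/(m+1)\rceil}$. For all nodes, Ye and Barg \cite{YB} obtained $m^{\lceil n/m\rceil}$. The record for long codes is $m^{\lceil n/(m+1)\rceil}$, due to Wang {\it et al.} \cite{WLHY} for $m=2$ and to Li {\it et al.} \cite{LWHY} in general. For $m=2$ these two constructions use fields with about $2n$ elements. Some short codes do better: the multilinear codes of \cite{DW,WML} include a $(7,5)$ code with $N=6$, and $2$-parity codes with $N=2$ are analyzed in \cite{ZLH,Wu}.

Less is known about how small $N$ can be. When helpers may only forward stored symbols, the answer is essentially $m^{k/m}$ \cite{TWB,BVK}. For general linear repair, the bounds of Tamo {\it et al.} \cite{TWB} and Goparaju {\it et al.} \cite{GTC} were followed by that of Alrabiah and Guruswami \cite{AG},
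\begin{equation}
N\ge\left(\frac{m^2}{m^2-m+1}\right)^{\frac{k-1}{2}}, \label{AGbound}
\end{equation}
which to our knowledge has remained the best. The right side of (\ref{AGbound}) is less than $e^{(k-1)/(2m)}$. Hence, the known upper and lower bounds on $\log N$ differ by a factor of order $\log m$. The problem of raising the base of the exponential to $m$ was left open in \cite{AG}, where it is conjectured that $k\le(m+1)\log_mN+O(1)$.

{\bf Our Contribution}:
We raise the base to $m$. For every linear repair optimal code, over any field, we prove that
\begin{equation}
k\le 2m\log_m N+1. \nonumber
\end{equation}
This determines the least possible $\log N$ to within an absolute constant factor, for all $k,m\ge 2$. We do not prove the conjecture, as we obtain $2m$ in place of $m+1$. For $2$ parities, the lower bound on $\log_2 N$ rises from about $0.207k$ to $k/4$, and the upper bound is about $k/3$.

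We follow \cite{AG} in studying the linear maps that preserve a growing list of repair subspaces. The new step is to measure these maps along a {\it filtration}, that is, a chain of subspaces, which is updated each time a repair subspace is added. Giving the $s$-th member of the chain the weight $m^s$ produces a quantity that never increases, while the chain is forced to grow in length.

We also improve the code of \cite{PDC} in both subpacketization and field size, with two explicit constructions. Table \ref{tab} compares them with earlier codes.

{\it Code I Parameters:}
Here $N=2^{\lceil k/2\rceil-1}$. A field of order at most $\max\{4,\lceil k/2\rceil\}$ always suffices, and $\F_2$ suffices when $8$ divides $k$. For $k=5,6,8$ this $N$ is smaller than that of any earlier code that we know of, and for $k=5,6$ we prove that it is the minimum. For every even $k\ge4$, it is the minimum among codes in which any two repair messages of a node determine the contents of that node.

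{\it Code II Parameters:}
Here $N=2^{\lceil (k+2)/3\rceil}$, as in \cite{WLHY,LWHY}, and any field of order $q\ge 2\lceil (k+2)/3\rceil-1$ suffices. For large $k$ this $N$ is much smaller than that of Code I. The construction is a rearrangement of the systematic-repair code of \cite{WTB}.

\begin{table}[h]
\caption{Subpacketization of $(k+2,k)$ Codes with Optimal Repair of All Nodes}
\label{tab}
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$k$ & $5$ & $6$ & $7$ & $8$ & $10$ & $13$\\
\hline
Hadamard design code \cite{PDC} & $64$ & $128$ & $256$ & $512$ & $2048$ & $16384$\\
\hline
best of \cite{WLHY,LWHY,DW,WML} & $6$ & $8$ & $8$ & $16$ & $16$ & $32$\\
\hline
this work & $4$ over $\F_3$ & $4$ over $\F_3$ & $8$ over $\F_2$ & $8$ over $\F_2$ & $16$ over $\F_5$ & $32$ over $\F_9$\\
\hline
\end{tabular}
\end{table}

\section{MDS Storage Codes as Arrangements of Subspaces}
In this section, we fix the repair model and reduce the design of a $2$-parity code to a problem on subspaces. Throughout, $k,m\ge2$ and $n=k+m$. All codes are linear, and each helper sends linear functions of its own contents.

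Suppose that one node of an MDS code fails. If $k-1$ of the helpers store zero, the lost contents can still be arbitrary, so the other $m$ helpers must together send at least $N$ symbols. Averaging over all sets of $m$ helpers gives the bound $(n-1)\frac{N}{m}$. Equality forces every such set to send exactly $N$ symbols. Since $n-1>m$, a repair is therefore optimal if and only if each helper sends exactly $\frac{N}{m}$ symbols.

For $m=2$ we use a parity check description, in which systematic and parity nodes play the same role.
\begin{lem}
\label{frame}
Let $W$ be a space of dimension $2N$ over $\F_q$. Let $U_1,\ldots,U_n$ and $R_1,\ldots,R_n$ be subspaces of dimension $N$ such that, for all $i\ne j$,
\begin{align}
&R_i\cap U_i=0 \;\text{ and }\; \dim(R_i\cap U_j)=\frac{N}{2},\label{rep}\\
&U_i\cap U_j=0.\label{mds}
\end{align}
Then the tuples $({\bf c}_1,\ldots,{\bf c}_n)$ with ${\bf c}_j\in U_j$ and $\sum_j{\bf c}_j={\bf 0}$ form a repair optimal $(n,n-2)$ MDS code with subpacketization $N$.
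\end{lem}
\begin{IEEEproof}
By (\ref{mds}), $W=U_i\oplus U_j$. Hence, every choice of contents for the nodes other than $i$ and $j$ extends to exactly one codeword, which is the MDS property. When node $i$ fails, node $j$ sends ${\bf c}_j$ modulo $R_i\cap U_j$, which takes $\frac{N}{2}$ symbols. These messages determine ${\bf c}_i=-\sum_{j\ne i}{\bf c}_j$ modulo $R_i$. As $R_i\cap U_i=0$, they determine ${\bf c}_i$.
\end{IEEEproof}
The two parts of (\ref{rep}) are the usual requirements that the useful data has full rank and that the interference is aligned. Both (\ref{rep}) and (\ref{mds}) survive the removal of a pair $(U_j,R_j)$, so it is enough to construct {\it at least} $k+2$ pairs.

\section{Two Repair Optimal $2$ Parity Storage Codes and a Lower Bound}
\label{codes}
{\it Code I.} Let $k\ge3$ and $h=\lceil k/2\rceil+1$. Let $\F_q$ be a field whose characteristic divides $h-1$ and which contains an element $\theta$ with
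\begin{equation}
\theta(1-\theta)=\binom{h}{2}.\label{theta}
\end{equation}
We write $\sigma({\bf y})$ for the sum of the entries of a vector ${\bf y}$. For ${\bf z}=({\bf x},{\bf y})\in\F_q^h\times\F_q^h$, put $\tau=x_h-y_h$ and define the linear forms
\begin{align}
a_i&=x_i-y_i-\tau, & b_i&=2\sigma({\bf y})-y_i+\sum_{j<i}a_j, \qquad 1\le i<h,\nonumber\\
a_h&=\sigma({\bf y})+\theta\tau, & b_h&=\sigma({\bf y})+(1-\theta)\tau.\label{ab}
\end{align}
With ${\bf Z}=\text{diag}(1,-1)$, consider the $2^h\times 2^h$ matrix
\begin{equation}
\Gam({\bf z})=\sum_{i=1}^h{\bf Z}^{\otimes(i-1)}\otimes
\left[\begin{smallmatrix}0&a_i\\ b_i&0\end{smallmatrix}\right]
\otimes{\bf I}_{2^{h-i}}.\label{gamma}
\end{equation}
Its rows and columns are indexed by binary strings of length $h$. Let $W$ be the span of the unit vectors whose strings have even weight, so that $\dim W=2N$ with $N=2^{h-2}$. Put $K({\bf z})=W\cap\ker\Gam({\bf z})$. Finally, let ${\bf J}$ be the $h\times h$ all-ones matrix and
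\begin{equation}
{\bf G}=\left[\begin{array}{cc}{\bf J}-{\bf I}_h&{\bf J}\\ {\bf J}&{\bf I}_h-{\bf J}\end{array}\right].\label{G}
\end{equation}
If ${\bf e}_i$ and ${\bf g}_i$ denote the $i$-th columns of ${\bf I}_{2h}$ and ${\bf G}$, the code is given by
\begin{equation}
U_i=K({\bf e}_i),\qquad R_i=K({\bf g}_i),\qquad i\in\{1,\ldots,2h\}.\label{codeI}
\end{equation}

{\it Code II.} Let $\ell=\lceil (k+2)/3\rceil$, $N=2^\ell$, and $q\ge2\ell-1$. The plane $\F_q^2$ has $q+1$ lines through the origin. Choose three distinct lines $L_0,L_1,L_2$ and, independently of these, $2\ell$ distinct lines $P_1,P_1',\ldots,P_\ell,P_\ell'$. Let $Y=(\F_q^2)^{\otimes\ell}$, and let $Y_{c,i}$ be the subspace obtained by replacing the $c$-th factor with $L_i$. Inside $W=\F_q^2\otimes Y$, the code is given by
\begin{equation}
U_{c,i}=(P_c\otimes Y_{c,i+1})\oplus(P'_c\otimes Y_{c,i+2}),\qquad R_{c,i}=\F_q^2\otimes Y_{c,i},\label{codeII}
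\end{equation}
where $c\in\{1,\ldots,\ell\}$ and $i$ is taken modulo $3$.

\begin{theo}
\label{thm1}
Let $k\ge3$. Any $k+2$ of the pairs in (\ref{codeI}) define a repair optimal $(k+2,k)$ MDS storage code with $N=2^{\lceil k/2\rceil-1}$. Any $k+2$ of the pairs in (\ref{codeII}) define one with $N=2^{\lceil (k+2)/3\rceil}$, over every field of order $q\ge2\lceil (k+2)/3\rceil-1$.
\end{theo}

\begin{rem}
For Code I, take any prime $p$ that divides $\lceil k/2\rceil$. If $p$ is odd, or if $4$ divides $\lceil k/2\rceil$, then $\binom h2=0$ in $\F_p$, and we may use $q=p$ and $\theta=0$. Otherwise $p=2$ and (\ref{theta}) reads $\theta^2+\theta+1=0$, so we may use $q=4$.
\end{rem}

The next theorem limits how much further any construction can go. It needs optimal repair for the systematic nodes only.
\begin{theo}
\label{thm2}
If every systematic node of a linear $(k+m,k)$ MDS storage code, over any field, has an optimal linear repair, then
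\begin{equation}
N^2\ge m^{\left\lceil\frac{k-1}{m}\right\rceil}.\label{main}
\end{equation}
\end{theo}
This is stronger than (\ref{AGbound}) for every $m\ge 2$. Indeed, $\left(\frac{m^2}{m^2-m+1}\right)^m$ equals $\frac{16}{9}<2$ for $m=2$, and is less than $(1+\frac1m)^m<3$ for every $m$.

In the other direction, it is proved in \cite{LWHY} that linear repair optimal $(n,k)$ MDS codes with $N=m^{\lceil n/(m+1)\rceil}$ exist over sufficiently large finite fields. Combining the two results gives the following.
\begin{cor}
The least subpacketization $N_m(k)$ of a linear repair optimal $(k+m,k)$ MDS storage code satisfies
\begin{equation}
\frac12\left\lceil\frac{k-1}{m}\right\rceil\le\log_mN_m(k)\le1+\left\lceil\frac{k-1}{m+1}\right\rceil.\nonumber
\end{equation}
\end{cor}
The ratio of the two sides is at most $4$, and it tends to $\frac{2m}{m+1}$ as $k$ grows.

Section \ref{tools} develops the tools for Code I. Theorem \ref{thm1} follows from Lemma \ref{frame} once we verify (\ref{rep}) in Section \ref{repair} and (\ref{mds}) in Section \ref{secmds}. Theorem \ref{thm2} is proved in Section \ref{lower}, which can be read independently.

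\section{Conference Matrices and Spinors}
\label{tools}
Lemma \ref{frame} asks for subspaces that meet either trivially or in half of their dimension. The matrices in (\ref{gamma}) turn these two cases into the nonvanishing and the vanishing of an inner product. They are the classical Jordan--Wigner form of the spin representation of a Clifford algebra \cite{Chevalley}, and we prove the few facts about them that we need.

Write $E({\bf x})=\sum_{i<j}x_ix_j$, and consider the quadratic form
\begin{equation}
Q({\bf z})=E({\bf x})-E({\bf y})+\sigma({\bf x})\sigma({\bf y})=\sum_{i<j}G_{ij}z_iz_j.\nonumber
\end{equation}
Its inner product is $\langle{\bf z},{\bf z}'\rangle=Q({\bf z}+{\bf z}')-Q({\bf z})-Q({\bf z}')={\bf z}^T{\bf G}{\bf z}'$. The symmetric matrix ${\bf G}$ has zeros on its diagonal and $\pm1$ elsewhere. The next lemma shows that its columns are orthogonal over $\F_q$, so it is a conference matrix over that field.
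\begin{lem}
\label{conf}
Over the field of Code I, we have ${\bf G}^2={\bf I}_{2h}$ and $Q({\bf e}_i)=Q({\bf g}_i)=0$ for all $i$. Moreover, $\Gam({\bf z})^2=Q({\bf z}){\bf I}$ for all ${\bf z}$.
\end{lem}
This is a direct computation, which we give in the Appendix. It has two consequences. First, for all $i\ne j$,
\begin{equation}
\langle{\bf e}_i,{\bf e}_j\rangle=\langle{\bf g}_i,{\bf g}_j\rangle=G_{ij}\ne0,\qquad
\langle{\bf g}_i,{\bf e}_i\rangle=1,\qquad\langle{\bf g}_i,{\bf e}_j\rangle=0.\label{inner}
\end{equation}
Second, since $\Gam({\bf z})$ is linear in ${\bf z}$,
\begin{equation}
\Gam({\bf z})\Gam({\bf z}')+\Gam({\bf z}')\Gam({\bf z})=\langle{\bf z},{\bf z}'\rangle{\bf I}.\label{anti}
\end{equation}

\begin{lem}
\label{split}
If $Q({\bf z})=Q({\bf z}')=0$ and $\langle{\bf z},{\bf z}'\rangle\ne0$, then $W=K({\bf z})\oplus K({\bf z}')$. If in addition $\langle{\bf w},{\bf z}\rangle=\langle{\bf w},{\bf z}'\rangle=0$, then
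\begin{equation}
K({\bf w})=\left(K({\bf w})\cap K({\bf z})\right)\oplus\left(K({\bf w})\cap K({\bf z}')\right).\nonumber
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $\Pi=\Gam({\bf z})\Gam({\bf z}')/\langle{\bf z},{\bf z}'\rangle$ and $\Pi'=\Gam({\bf z}')\Gam({\bf z})/\langle{\bf z},{\bf z}'\rangle$. By (\ref{anti}), $\Pi+\Pi'={\bf I}$. Each term of (\ref{gamma}) flips one bit of the index, so $\Pi$ and $\Pi'$ preserve $W$. Since $\Gam({\bf z})^2=\Gam({\bf z}')^2={\bf 0}$, we have $\Pi W\subseteq K({\bf z})$ and $\Pi'W\subseteq K({\bf z}')$. Hence, $K({\bf z})+K({\bf z}')=W$. A vector that lies in both subspaces is annihilated by $\Pi$ and by $\Pi'$, so it is zero.

Under the additional hypothesis, $\Gam({\bf w})$ anticommutes with $\Gam({\bf z})$ and $\Gam({\bf z}')$, and so it commutes with $\Pi$ and $\Pi'$. Thus, for ${\bf v}\in K({\bf w})$, both terms of ${\bf v}=\Pi{\bf v}+\Pi'{\bf v}$ lie in $K({\bf w})$.
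\end{IEEEproof}

By (\ref{inner}) and Lemma \ref{split}, the subspaces of Code I satisfy
\begin{equation}
W=U_i\oplus U_j=R_i\oplus R_j=R_i\oplus U_i,\qquad i\ne j.\label{sums}
\end{equation}
If any two out of three or more numbers add up to $2N$, then each of them equals $N$. Therefore, all the $U_i$ and $R_i$ have dimension $N$.

\begin{example}
For $k=4$ we have $q=4$ and $N=2$. The $U_i$ and $R_i$ are twelve lines of a projective $3$-space, and (\ref{rep}) says that $R_i$ meets every $U_j$ except $U_i$. This is Schl\"afli's double six, which Code I extends to higher dimensions. For $k=8$ we have $h=5$, $q=2$, and ${\bf Z}={\bf I}_2$. Each of the $10$ nodes stores one byte, and any node is rebuilt from $4$ bits of each of the others.
\end{example}

\section{Optimal Node Repair}
\label{repair}
\subsection{Repairing the nodes of Code I}
Let node $i$ fail. By (\ref{sums}), $R_i\cap U_i=0$, so the useful data has full rank. Now take two distinct helpers $j$ and $j'$. By (\ref{inner}), Lemma \ref{split} applies with ${\bf w}={\bf g}_i$, ${\bf z}={\bf e}_j$, and ${\bf z}'={\bf e}_{j'}$. It gives
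\begin{equation}
\dim(R_i\cap U_j)+\dim(R_i\cap U_{j'})=\dim R_i=N.\nonumber
\end{equation}
This holds for any two of the $2h-1\ge3$ indices other than $i$, so each of these dimensions is $\frac N2$. This proves (\ref{rep}).

\subsection{Repairing the nodes of Code II}
Here $Y=Y_{c,i}\oplus Y_{c,j}$ for $i\ne j$, and $\dim(Y_{c,i}\cap Y_{d,j})=\frac N4$ for $c\ne d$ and all $i,j$. In particular, all the subspaces in (\ref{codeII}) have dimension $N$. Both $R_{c,i}$ and $U_{d,j}$ split along $W=(P_d\otimes Y)\oplus(P'_d\otimes Y)$. Hence,
\begin{equation}
\dim(R_{c,i}\cap U_{d,j})=\dim(Y_{c,i}\cap Y_{d,j+1})+\dim(Y_{c,i}\cap Y_{d,j+2}).\nonumber
\end{equation}
If $(d,j)=(c,i)$, both terms are zero. If $d=c$ and $j\ne i$, one term is $\frac N2$ and the other is zero. If $d\ne c$, both terms are $\frac N4$. This proves (\ref{rep}).

\section{The MDS Property}
\label{secmds}
For Code I, condition (\ref{mds}) is part of (\ref{sums}).

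For Code II, consider first two nodes $(c,i)$ and $(c,j)$ with $i\ne j$. Splitting $W$ along $P_c$ and $P_c'$, we find
\begin{equation}
U_{c,i}\cap U_{c,j}=\left(P_c\otimes(Y_{c,i+1}\cap Y_{c,j+1})\right)\oplus\left(P'_c\otimes(Y_{c,i+2}\cap Y_{c,j+2})\right)=0.\nonumber
\end{equation}
Next, consider $(c,i)$ and $(d,j)$ with $c\ne d$. The space $Y$ is the direct sum of the four blocks $B=Y_{c,i'}\cap Y_{d,j'}$ with $i'\ne i$ and $j'\ne j$. Both $U_{c,i}$ and $U_{d,j}$ are the direct sums of their parts in the four spaces $\F_q^2\otimes B$. The part of $U_{c,i}$ is $P_c\otimes B$ or $P'_c\otimes B$, and the part of $U_{d,j}$ is $P_d\otimes B$ or $P'_d\otimes B$. These lines are distinct, so the two parts meet trivially in every block. This proves (\ref{mds}) and completes the proof of Theorem \ref{thm1}.

\begin{rem}
The subspaces $Y_{c,i}$, with two of each triple serving as eigenspaces and the third as a repair subspace, are those of \cite{WTB}. The two parity nodes of that code, which are not repaired optimally, correspond to two further subspaces of the form $P\otimes Y$. Code II leaves them out and lets two of the remaining nodes act as parities.
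\end{rem}

\section{A Lower Bound for Any Number of Parities}
\label{lower}
\subsection{From codes to subspaces}
We start from a known reduction, due to Tamo {\it et al.} \cite{TWB} and used in this form in \cite{AG}. A proof is included in the Appendix.
\begin{lem}
\label{family}
Consider a code as in Theorem \ref{thm2}. Let $V$ be the $N$-dimensional space of linear functionals on the contents of systematic node $k$. For $i\in\{1,\ldots,k-1\}$, let $H_i\subseteq V$ be spanned by the functionals that node $k$ sends when node $i$ fails. Then $\dim H_i=\frac Nm$, and there are invertible linear maps $\Phi_{i,1},\ldots,\Phi_{i,m}$ of $V$, with $\Phi_{i,1}$ the identity, such that
\begin{align}
&V=\Phi_{i,1}H_i\oplus\Phi_{i,2}H_i\oplus\cdots\oplus\Phi_{i,m}H_i,\label{direct}\\
&\Phi_{i,r}H_j=H_j,\quad\text{for all $r$ and all } j\ne i.\label{fix}
\end{align}
\end{lem}

\subsection{Counting the restrictions of invariant maps}
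For $t\in\{0,\ldots,k-1\}$, let $\mathcal{A}_t$ be the vector space of all linear maps $\psi:V\to V$ such that $\psi H_j\subseteq H_j$ for $j=1,\ldots,t$. The proof of (\ref{AGbound}) in \cite{AG} shows that $\dim\mathcal{A}_t\le\frac{m^2-m+1}{m^2}\dim\mathcal{A}_{t-1}$. This inequality cannot be improved in general, because it is an equality for $t=1$. However, if we look only at what the maps do {\it on} $H_t$, the dimension drops by a full factor of $m$.

To use this, for each subspace $U\subseteq V$ we define
\begin{equation}
\rho_t(U)=\dim\left\{\psi|_U:\;\psi\in\mathcal{A}_t\right\},\nonumber
\end{equation}
where $\psi|_U:U\to V$ is the restriction of $\psi$. Then $\rho_0(V)=N^2$ and $\rho_t(0)=0$. Since $\mathcal{A}_t$ contains the identity, $\rho_t(U)\ge1$ whenever $U\ne0$.

\begin{lem}
\label{rho}
For all subspaces $U,U'\subseteq V$ and all $t\in\{1,\ldots,k-1\}$,
\begin{align}
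\rho_t(U+U')+\rho_t(U\cap U')&\le\rho_t(U)+\rho_t(U'),\label{submod}\\
\rho_t(U)+(m-1)\,\rho_t(U\cap H_t)&\le\rho_{t-1}(U).\label{drop}
\end{align}
\end{lem}
\begin{IEEEproof}
Let $\mathcal{Z}(U)$ be the space of maps in $\mathcal{A}_t$ that vanish on $U$, so that $\rho_t(U)=\dim\mathcal{A}_t-\dim\mathcal{Z}(U)$. We have $\mathcal{Z}(U+U')=\mathcal{Z}(U)\cap\mathcal{Z}(U')$ and $\mathcal{Z}(U\cap U')\supseteq\mathcal{Z}(U)+\mathcal{Z}(U')$. Taking dimensions gives (\ref{submod}).

For (\ref{drop}), put $T=U\cap H_t$. Choose complements $\mathcal{B}$ of $\mathcal{Z}(U)$ and $\mathcal{C}$ of $\mathcal{Z}(T)$ in $\mathcal{A}_t$. Their dimensions are $\rho_t(U)$ and $\rho_t(T)$. Given $\psi_1\in\mathcal{B}$ and $\psi_2,\ldots,\psi_m\in\mathcal{C}$, form the map
\begin{equation}
\psi=\psi_1+\Phi_{t,2}\psi_2+\cdots+\Phi_{t,m}\psi_m.\nonumber
\end{equation}
By (\ref{fix}), $\psi\in\mathcal{A}_{t-1}$. Suppose that $\psi|_U=0$, and let $v\in T$. Each $\psi_rv$ lies in $H_t$, so the $r$-th term of the sum $\psi v=0$ lies in $\Phi_{t,r}H_t$. By (\ref{direct}) every term is zero, and hence $\psi_rv=0$ for all $r$. Thus $\psi_2,\ldots,\psi_m$ lie in $\mathcal{C}\cap\mathcal{Z}(T)=0$. It follows that $\psi_1=\psi$ lies in $\mathcal{B}\cap\mathcal{Z}(U)=0$. We have shown that $(\psi_1,\ldots,\psi_m)\mapsto\psi|_U$ is an injective linear map from $\mathcal{B}\times\mathcal{C}^{m-1}$ to a space of dimension $\rho_{t-1}(U)$.
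\end{IEEEproof}

\subsection{A filtration by depth}
When $U$ is a line, (\ref{drop}) says that $\rho_t(U)$ is divided by at least $m$ each time $U\subseteq H_t$. This recovers the known fact that a nonzero vector lies in at most $\log_mN$ repair subspaces \cite{TWB}. If the $H_t$ are coordinate subspaces, some unit vector lies in at least $\frac{k-1}{m}$ of them, and a bound on $k$ follows. In general this argument fails, since the $H_t$ may meet pairwise in zero, as they do in Code I.

We therefore replace the number of subspaces that contain a vector by a notion of {\it depth} that respects sums. For each $t$ we define subspaces $D_t^s$, $s\in\mathbb{Z}$, and we think of $D_t^s$ as the vectors of depth at least $s$ after $t$ steps. Let $D_0^s=V$ for $s\le0$, let $D_0^s=0$ for $s\ge1$, and put
\begin{equation}
D_t^s=D_{t-1}^s+\left(D_{t-1}^{s-1}\cap H_t\right).\label{depth}
\end{equation}
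By induction on $t$, we have $D_t^{s+1}\subseteq D_t^s$ for all $s$, with $D_t^s=V$ for $s\le0$ and $D_t^s=0$ for $s>t$. We attach two numbers to this chain,
\begin{equation}
\Delta_t=\sum_{s\ge1}\dim D_t^s\qquad\text{and}\qquad\Psi_t=\sum_{s\in\mathbb{Z}}m^s\rho_t(D_t^s).\nonumber
\end{equation}
The second series converges, because $0\le\rho_t\le N^2$ and its terms vanish for $s>t$. The same is true of all the series below.

\begin{lem}
\label{potential}
For all $t\in\{1,\ldots,k-1\}$, we have $\Delta_t=\Delta_{t-1}+\frac Nm$ and $\Psi_t\le\Psi_{t-1}$.
\end{lem}
\begin{IEEEproof}
Put $T^s=D_{t-1}^s\cap H_t$. The two summands in (\ref{depth}) are $D_{t-1}^s$ and $T^{s-1}$. Since $D_{t-1}^s\subseteq D_{t-1}^{s-1}$, their intersection is $T^s$. Therefore,
\begin{equation}
\dim D_t^s=\dim D_{t-1}^s+\dim T^{s-1}-\dim T^s.\nonumber
\end{equation}
When we sum over $s\ge1$, the last two terms telescope to $\dim T^0=\dim H_t=\frac Nm$. This proves the first claim.

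Applying (\ref{submod}) to the same two summands gives
\begin{equation}
\rho_t(D_t^s)\le\rho_t(D_{t-1}^s)+\rho_t(T^{s-1})-\rho_t(T^s).\nonumber
\end{equation}
We multiply by $m^s$ and sum over $s\in\mathbb{Z}$. Since $\sum_sm^s\rho_t(T^{s-1})=m\sum_sm^s\rho_t(T^s)$, we obtain
\begin{equation}
\Psi_t\le\sum_{s\in\mathbb{Z}}m^s\left[\rho_t(D_{t-1}^s)+(m-1)\rho_t(D_{t-1}^s\cap H_t)\right]
\le\sum_{s\in\mathbb{Z}}m^s\rho_{t-1}(D_{t-1}^s)=\Psi_{t-1},\nonumber
\end{equation}
where the second inequality is (\ref{drop}) with $U=D_{t-1}^s$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm2}}
Let $s^*$ be the largest $s$ such that $D_{k-1}^s\ne0$. Since $\Delta_0=0$, Lemma \ref{potential} gives
\begin{equation}
(k-1)\frac Nm=\Delta_{k-1}\le s^*N,\nonumber
\end{equation}
so $s^*\ge\lceil\frac{k-1}{m}\rceil$. On the other hand, $\rho_{k-1}(D_{k-1}^s)\ge1$ for every $s\le s^*$. Hence,
\begin{equation}
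m^{s^*}\sum_{s\le0}m^s=\sum_{s\le s^*}m^s\le\Psi_{k-1}\le\Psi_0=N^2\sum_{s\le0}m^s.\nonumber
\end{equation}
Thus $N^2\ge m^{s^*}$, which proves (\ref{main}).\hfill$\Box$

\begin{example}
Take Code I with $k=4$, so that $m=N=2$ and $H_1,H_2,H_3$ are distinct lines in a plane. The spaces $\mathcal{A}_0,\ldots,\mathcal{A}_3$ have dimensions $4,3,2,1$. The nonzero subspaces of positive depth are $D_1^1=H_1$, then $D_2^1=V$, and finally $D_3^1=V$ and $D_3^2=H_3$. We reach depth $2$, although no nonzero vector lies in two of the lines. Here $\Psi_t=8$ for every $t$, and (\ref{main}) holds with equality.
\end{example}

\begin{rem}
Suppose that a linear $(n,k)$ MDS code has optimal linear repair from any $d$ helpers, where $k<d<n$. Keeping $d+1$ of its nodes gives a repair optimal code with $d-k+1$ parities. Hence, (\ref{main}) holds for such a code with $m$ replaced by $d-k+1$.
\end{rem}

\section{Codes with Complementary Repair Messages}
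For a natural class of $2$-parity codes, the upper and lower bounds meet. We say that a node has {\it complementary messages} if its contents are determined by what it sends for the repair of any two other nodes. Every node of Code I has this property. Indeed, the messages of node $j$ for nodes $i$ and $i'$ determine ${\bf c}_j$ modulo $R_i\cap R_{i'}$, which is zero by (\ref{sums}). The following argument is in the spirit of the linear independence method of \cite{GTC}.

\begin{theo}
\label{thm3}
Let $k\ge3$. If some node of a linear repair optimal $(k+2,k)$ MDS storage code has complementary messages, then $N\ge2^{k/2-1}$. Code I attains this bound for every even $k\ge4$.
\end{theo}
\begin{IEEEproof}
Any $k$ nodes of an MDS code can be taken as systematic, so we may assume that the given node is systematic node $k$. The subspaces of Lemma \ref{family} then satisfy $V=H_i\oplus H_j$ for $i\ne j$. In particular, $\dim\mathcal{A}_2=\frac{N^2}{2}$.

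Let $t\ge3$, and suppose that $\psi\in\mathcal{A}_t$ vanishes on $H_t$. Then $\psi V=\psi H_1\subseteq H_1$ and $\psi V=\psi H_2\subseteq H_2$, so $\psi=0$. Hence, $\rho_t(H_t)=\dim\mathcal{A}_t$, and (\ref{drop}) with $U=V$ gives $2\dim\mathcal{A}_t\le\dim\mathcal{A}_{t-1}$. It follows that $1\le\dim\mathcal{A}_{k-1}\le N^2/2^{k-2}$.
\end{IEEEproof}

\begin{cor}
$N_2(5)=N_2(6)=4$.
\end{cor}
\begin{IEEEproof}
Code I has $N=4$ for $k=5,6$. Since $N$ must be even, it remains to exclude $N=2$. In that case the $H_i$ are lines in a plane, and they are distinct by (\ref{direct}) and (\ref{fix}). So $V=H_i\oplus H_j$ for $i\ne j$, and the proof of Theorem \ref{thm3} gives $k\le4$.
\end{IEEEproof}

\section{Conclusions}
We showed that a linear repair optimal code with $m$ parities needs $N\ge m^{(k-1)/(2m)}$, which settles the order of growth of $\log N$ in both $k$ and $m$. For $2$ parities, we gave explicit codes that improve on the Hadamard design code for every $k\ge3$. They also improve on the best later codes, in subpacketization for $k=5,6,8$ and in field size for long codes. The exact exponent remains open. As $k$ grows, $\frac1k\log_mN_m(k)$ lies asymptotically between $\frac{1}{2m}$ and $\frac{1}{m+1}$, and the conjecture stated in \cite{AG} is that the larger value is correct.

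\section*{Appendix}
{\bf Proof of Lemma \ref{conf}}:
In $\F_q$ we have $h=1$, so ${\bf J}^2={\bf J}$. The diagonal blocks of ${\bf G}^2$ are therefore $({\bf J}-{\bf I}_h)^2+{\bf J}^2={\bf I}_h$, and the other two blocks are $({\bf J}-{\bf I}_h){\bf J}+{\bf J}({\bf I}_h-{\bf J})={\bf 0}$.

The form $Q$ has no square terms, so $Q({\bf e}_i)=0$. For $i\le h$, the vector ${\bf g}_i=({\bf x},{\bf y})$ has $h-1$ ones and one zero in ${\bf x}$, and $h$ ones in ${\bf y}$. Hence,
\begin{equation}
Q({\bf g}_i)=\binom{h-1}{2}-\binom h2+(h-1)h=(h-1)^2=0.\nonumber
\end{equation}
For $i>h$, it has $h$ ones in ${\bf x}$, and $h-1$ entries equal to $-1$ and one zero in ${\bf y}$. Hence, $Q({\bf g}_i)=\binom h2-\binom{h-1}{2}-h(h-1)=-(h-1)^2=0$.

The matrix ${\bf Z}$ anticommutes with every $2\times2$ matrix that has a zero diagonal. Consequently, distinct terms of (\ref{gamma}) anticommute, and $\Gam({\bf z})^2=\left(\sum_{i=1}^ha_ib_i\right){\bf I}$. It remains to identify this sum with $Q({\bf z})$. Put ${\bf d}={\bf x}-{\bf y}$. From $E({\bf y}+{\bf d})=E({\bf y})+E({\bf d})+\sigma({\bf y})\sigma({\bf d})-{\bf y}^T{\bf d}$ we get
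\begin{equation}
Q({\bf z})=E({\bf d})+2\sigma({\bf y})\sigma({\bf d})-{\bf y}^T{\bf d}+\sigma({\bf y})^2.\nonumber
\end{equation}
Now ${\bf d}={\bf a}+\tau{\bf 1}$, where ${\bf a}=(a_1,\ldots,a_{h-1},0)^T$. Using $h=1$ in $\F_q$, we have $E({\bf d})=E({\bf a})+\binom h2\tau^2$ and $\sigma({\bf d})=\sigma({\bf a})+\tau$. Also, ${\bf y}^T{\bf d}={\bf y}^T{\bf a}+\tau\sigma({\bf y})$. Thus,
\begin{equation}
Q({\bf z})=\left[E({\bf a})+2\sigma({\bf y})\sigma({\bf a})-{\bf y}^T{\bf a}\right]+\left[\sigma({\bf y})^2+\tau\sigma({\bf y})+\binom h2\tau^2\right].\nonumber
\end{equation}
By (\ref{ab}) the first bracket is $\sum_{i<h}a_ib_i$, and by (\ref{theta}) the second is $a_hb_h$.
\hfill$\Box$\\

{\bf Proof of Lemma \ref{family}}:
Let systematic node $j$ store the column vector ${\bf f}_j$, and let parity $r$ store $\sum_{j=1}^k{\bf A}_{r,j}{\bf f}_j$. The MDS property makes each ${\bf A}_{r,j}$ invertible. We write functionals as row vectors. When systematic node $i$ fails, let $S_{r,i}$ be the span of the functionals sent by parity $r$, and let $F_{j,i}$ be the span of those sent by systematic node $j\ne i$. Each of these spaces has dimension at most $\frac Nm$.

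For every row vector ${\bf v}$, the value ${\bf v}{\bf f}_i$ is a linear combination of the downloaded symbols. Comparing the coefficients of each ${\bf f}_j$, we find vectors ${\bf s}_r\in S_{r,i}$ such that
\begin{equation}
\sum_{r=1}^m{\bf s}_r{\bf A}_{r,i}={\bf v}\qquad\text{and}\qquad\sum_{r=1}^m{\bf s}_r{\bf A}_{r,j}\in F_{j,i},\quad j\ne i.\label{comb}
\end{equation}
So the map $({\bf s}_1,\ldots,{\bf s}_m)\mapsto\sum_r{\bf s}_r{\bf A}_{r,i}$, whose domain has dimension at most $N$, is onto $V$. It is therefore a bijection. In particular, $\dim S_{r,i}=\frac Nm$, and every tuple $({\bf s}_1,\ldots,{\bf s}_m)$ occurs in (\ref{comb}) for some ${\bf v}$. Taking tuples with a single nonzero entry gives $S_{r,i}{\bf A}_{r,j}\subseteq F_{j,i}$, and equality holds by dimension. Altogether,
\begin{equation}
V=\bigoplus_{r=1}^mS_{r,i}{\bf A}_{r,i}\qquad\text{and}\qquad S_{r,i}{\bf A}_{r,j}=F_{j,i},\quad j\ne i.\label{align}
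\end{equation}
For $i<k$ we have $H_i=F_{k,i}$, which has dimension $\frac Nm$. Define
\begin{equation}
\Phi_{i,r}({\bf v})={\bf v}\,{\bf A}_{r,k}^{-1}{\bf A}_{r,i}{\bf A}_{1,i}^{-1}{\bf A}_{1,k},\nonumber
\end{equation}
so that $\Phi_{i,1}$ is the identity. Let $j<k$ and $j\ne i$. By (\ref{align}), applied to the repair of node $j$, the four factors carry $H_j$ successively to $S_{r,j}$, $F_{i,j}$, $S_{1,j}$, and $H_j$. This proves (\ref{fix}). Finally, $\Phi_{i,r}H_i=(S_{r,i}{\bf A}_{r,i}){\bf A}_{1,i}^{-1}{\bf A}_{1,k}$, so (\ref{direct}) follows from the first part of (\ref{align}).
\hfill$\Box$

\end{document}
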